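\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\pf}{\noindent{\bf Proof}\,\, }
\newcommand{\epf}{\hfill$\Box$\bigskip}
\newcommand{\Pa}{\mathscr P}
\newcommand{\Sy}{\mathcal S}
\newcommand{\gL}{\mathrel{\mathscr L}}
\newcommand{\gR}{\mathrel{\mathscr R}}
\newcommand{\leL}{\leq_{\mathscr L}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title{Presentations for Regular Monoids of Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_1\subseteq M_2\subseteq\cdots$ be regular submonoids of the partition
monoids, with $M_n$ containing the symmetric group $\Sy_n$. We prove that if
one finite set of partitions generates every $M_n$ over $\Sy_n$, then one
finite set of relations presents every $M_n$ over $\Sy_n$. Finite generation is
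automatic in several cases, including all inverse submonoids of the dual
symmetric inverse monoids. Regularity cannot be omitted.
\end{abstract}

\section{Introduction}

Many of the basic finite monoids come in families indexed by a positive integer
$n$. Examples are the symmetric inverse monoid $\mathscr I_n$, the dual
symmetric inverse monoid $\mathscr I_n^*$ of FitzGerald and Leech \cite{FL}, the
full transformation monoid, the Brauer monoid and the partition monoid. Each
contains $\Sy_n$, and each has been presented by adding to a presentation of
$\Sy_n$ a few generators that involve only the first few points. Each family has
required its own calculation. We show here that the existence of such
presentations is a general consequence of regularity.

\subsection{Chains of partition monoids}

For a finite set $X$, the \emph{partition monoid} $\Pa_X$ consists of the set
partitions of $X\cup X'$, where $X$ is drawn as an upper row and its copy $X'$
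as a lower row. To form $ab$, place $a$ above $b$, identify the two middle rows,
take connected components, and delete the middle row. We write $\Pa_n$ when
$X=\{1,\ldots,n\}$. A part of $a$ meeting both rows is a \emph{transversal}, and
the number of transversals is the \emph{rank}. The non-empty traces of the parts
on the two rows, regarded as subsets of $X$, are the \emph{upper} and
\emph{lower blocks} of $a$. A block is \emph{live} if it comes from a
transversal, and \emph{dead} otherwise. Reflection $a\mapsto a^*$ interchanges
the rows, and satisfies $aa^*a=a$.

For non-empty $Y\subseteq X$, let $\ve_Y\in\Pa_Y$ have the single part
$Y\cup Y'$, and let $o_Y\in\Pa_Y$ have the two parts $Y$ and $Y'$. We regard
$\Pa_Y$ as a submonoid of $\Pa_X$ by adding the parts $\{i,i'\}$ for
$i\notin Y$. The monoid $\mathscr I_n^*$ consists of the partitions with no dead
blocks. Its factorizable part $\mathscr F_n$ is generated by $\Sy_n$ and the
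elements $\ve_Y$.

We use the standard description of Green's relations on $\Pa_X$ (see
\cite{FLau}). We have $a\leL b$, that is $a\in\Pa_Xb$, if and only if each dead
lower block of $b$ is a dead lower block of $a$ and each live lower block of $b$
is contained in a lower block of $a$. Thus $a\gL b$ means that $a$ and $b$ have
the same live and the same dead lower blocks. The dual statements hold for
$\mathscr R$ and upper blocks. A regular submonoid inherits these relations, and
each of its $\mathscr L$-classes contains an idempotent. For an idempotent $e$,
the condition $a\leL e$ says that $ae=a$.

A \emph{chain} is a sequence of monoids $M_n$ with
\[
\Sy_n\subseteq M_n\subseteq\Pa_n\qquad\text{and}\qquad M_n\subseteq M_{n+1}.
\]
It is \emph{regular} if every $M_n$ is regular. Since $M_n$ is invariant under
conjugation by $\Sy_n$, relabelling defines $M_X\subseteq\Pa_X$ for each finite
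set $X$, and $M_I\subseteq M_X$ when $I\subseteq X$. We call $I$ a
\emph{support} of the elements of $M_I$, and call these elements
\emph{$k$-local} if $|I|\leq k$.

\subsection{Presentations}

A chain is \emph{finitely generated} if, for some $d$, every $M_X$ is generated
by its $d$-local elements. Equivalently, for some $d$, the set $\Sy_n\cup M_d$
generates $M_n$ for all $n\geq d$. Write $s_i$ for the transposition
$(i\ \,i{+}1)$. A chain is \emph{finitely presented} if there are an integer
$d$, a finite alphabet $\Sigma$ representing elements of $M_d$, and a finite set
$R$ of relations over $\Sigma\cup\{s_1,\ldots,s_d\}$ such that, for all $n>d$,
\[
M_n=\big\langle\, \Sigma,\ s_1,\ldots,s_{n-1}\ \big|\ \text{Moore's relations for }\Sy_n,\ \ R,\ \
xs_i=s_ix\ \ (x\in\Sigma,\ d<i<n)\,\big\rangle .
\]
The point is that $\Sigma$ and $R$ do not depend on $n$.

Following Moore \cite{Mo}, presentations were found for the full transformation
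monoid by A\u{\i}zen\v{s}tat \cite{Ai}, for $\mathscr I_n$ by Popova \cite{Po},
for $\mathscr F_n$ by FitzGerald \cite{Fi}, for monoids of Brauer type by
Kudryavtseva and Mazorchuk \cite{KM}, and for $\Pa_n$ by Halverson and Ram
\cite{HR} and East \cite{Ea}. Our starting point is the presentation of
$\mathscr I_n^*$ by Easdown, East and FitzGerald \cite{EEF}. It has the above
form except for one family of relations that grows with $n$. Aird, Mitchell and
Whyte \cite{AMW} determine the least number of relations needed beyond those of
$\Sy_n$ for three transformation monoids. All of these results concern
particular chains.

Our goal, reached in Theorem \ref{main}, is to show that \emph{a regular chain
is finitely presented if and only if it is finitely generated}. We also show
that both properties hold whenever the dead blocks have bounded size, or
$\mathscr F_n\subseteq M_n$ for all $n$. The theorem therefore covers all the
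monoids just named, every chain of inverse monoids of block bijections, and the
chain generated by any finite set of partitions closed under reflection. It is
an existence theorem, and we give no bound for $d$.

The source of finiteness is Higman's lemma \cite{Hi}: finite sequences over a
well-quasi-ordered set are well-quasi-ordered by embedding. Section
\ref{sect:red} uses it as in the equivariant Gr\"obner bases of Cohen \cite{Co}
and Aschenbrenner and Hillar \cite{AH}; see \cite{GL} for their use with
reversible Petri nets. Proposition \ref{unique} uses Newman's confluence
argument \cite{Ne}. Two further difficulties arise for monoids of partitions:
multiplication can lower the rank, and it can unite large dead blocks in a way
that no local element undoes. Proposition \ref{identities} deals with the first,
and Sections \ref{sect:dead} and \ref{sect:remove} with the second.

\section{Local Structure of Regular Chains}

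We fix a regular chain. From now on ``block'' means lower block unless we say
otherwise. Each result has a dual, obtained by applying it to the reflected
chain. Constants may depend on the chain, but never on $X$ or $n$. An element is
\emph{$H$-narrow} if its dead blocks have size at most $H$.

\subsection{Samples}

Let $a\in M_X$ and $I\subseteq X$. An element $x\in M_I$ is a \emph{sample of
$a$ on $I$} if
\begin{itemize}
\item the live blocks of $x$ are the non-empty traces on $I$ of the live blocks
of $a$, and
\item the dead blocks of $x$ are precisely the dead blocks of $a$ that meet $I$.
\end{itemize}
In this case $a\leL x$. A sample of a sample of $a$ is a sample of $a$.

\begin{lemma}\label{samples}
For all $H,k$ there is an integer $W(H,k)$ with the following property. If
$a\in M_X$ is $H$-narrow, $K\subseteq X$ and $|K|\leq k$, then $a$ has an
idempotent sample on a set $I\supseteq K$ with $|I|\leq W(H,k)$.
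\end{lemma}

\pf We may fix $|K|=k$. Attach to $(a,K)$ a list of triples, one for each block
$B$, recording whether $B$ is live, and the numbers $|B\cap K|$ and
$|B\setminus K|$. Compare two triples by requiring equality in the first two
places and, in the third, $\leq$ for live blocks and equality for dead blocks.
Dead blocks have size at most $H$, so this is a well-quasi-order. By Higman's
lemma there are finitely many pairs $(x,K_0)$ such that the list of any $(a,K)$
embeds the list of one of them. Such an embedding lets us relabel $x$ as a
sample of $a$ with $K_0\subseteq K$, and so $K_0=K$. Finally, replace $x$ by an
$\mathscr L$-related idempotent. \epf

\begin{proposition}\label{identities}
Put $D(H)=W(H,2)$. Every $H$-narrow $a\in M_X$ is $\mathscr L$-related to a
product of idempotent samples of $a$, each on at most $D(H)$ points.
\end{proposition}

\pf Call an idempotent \emph{straight} if each transversal contains both $i$ and
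$i'$ for some $i$, a \emph{straight point}. We first show that each
$\mathscr L$-class of $M_I$ contains a straight idempotent.

For $e\in M_I$, form a graph on the upper and lower blocks of $e$, with an edge
for each $i\in I$ joining the two blocks that contain $i$. This graph is the
middle row of the product $ee$. Hence $e$ is idempotent exactly when each
component contains either no live block, or exactly two, these being the halves
of one transversal (compare \cite{DE}). Suppose that $e$ is idempotent and has a
transversal whose lower half $A$ and upper half $U$ are disjoint. Choose
$i\in A$ and $j\in U$, and replace $e$ by $(i\ j)e$. This changes only the
component of $A$ and $U$, and makes $A$ and $U$ adjacent. The new element is
therefore an idempotent in the same $\mathscr L$-class, with one more
transversal having a straight point. Repetition gives a straight idempotent.

Now choose a point $j_A$ in each live block $A$ of $a$. For $i\in X$, Lemma
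\ref{samples} gives a straight idempotent sample $e_i$ whose support contains
$i$, and also contains $j_A$ if $i\in A$. Conjugate $e_i$ by a permutation
preserving each block of $a$. In this way we arrange that $j_A$ is a straight
point for every $A$ that meets the support, while $i$ remains in the support.

Let $f$ be the product of the $e_i$, in any order. Then $af=a$, so $a\leL f$. If
$i$ lies in a dead block $C$ of $a$, then $C$ is a dead block of $e_i$. Each
later factor either has $C$ as a dead block or has support disjoint from $C$, so
$C$ is a dead block of $f$. If $i$ lies in a live block $A$, then $i$ and $j_A$
lie in one block of $e_i$. Each later factor preserves this connection: either
its support misses $A$, or its support contains both $i$ and $j_A$, or its
support misses $i$ and has $j_A$ as a straight point. So $A$ is contained in a
block of $f$. Thus $f\leL a$. \epf

\begin{lemma}\label{transfer}
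Let $x$ be a sample of $a$ on $I$, and let $t,t'\in M_I$.
\begin{itemize}
\item[\emph{(i)}] If $at=at'$, then $xt=xt'$.
\item[\emph{(ii)}] If $xt\gR x$, then $at\gR a$ and $xt$ is a sample of $at$.
The points outside $I$ stay in their transversals or dead blocks.
\item[\emph{(iii)}] Suppose that $t\in M_K$ with $K\subseteq I$, and that every
block of $a$ meeting both $K$ and $X\setminus K$ meets $I\setminus K$. If
$at\gR a$, then $xt\gR x$.
\end{itemize}
\end{lemma}

\pf Given $a$, knowing $at$ is the same as knowing which transversals of $a$ and
which points of the bottom row are connected in the product graph. Outside $I$
the element $t$ has only vertical strings, so a point outside $I$ merely follows
its block of $a$. Hence the connections among the blocks of $a$ that meet $I$
and the bottom points in $I$ are the same as the corresponding connections in
the graph of $xt$. This proves (i).

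We have $at\gR a$ exactly when no two transversals of $a$ are connected and each
of them reaches the bottom row. Since the dead blocks of $a$ that meet $I$ lie
in $I$, (ii) follows. For (iii), a transversal meeting $I$ can reach the bottom
row outside $I$ only through a block that meets both $I$ and $X\setminus I$.
Such a block has a point in $I\setminus K$, so the transversal also reaches the
bottom row inside $I$. \epf

\subsection{Reductions}\label{sect:red}

Fix $H$. Give the transversals of an $H$-narrow element $a$ a linear order. This
order passes to the samples of $a$ and, through the upper blocks, to the
$\mathscr R$-class of $a$. The \emph{type} of $a$ is
\[
(m_1,\ldots,m_r;\ k_1,\ldots,k_H),
\]
where $m_i$ is the size of the $i$th live block and $k_j$ is the number of dead
blocks of size $j$. Within an $\mathscr R$-class we order types
lexicographically. Two $\mathscr R$-related elements of the same type differ by
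right multiplication by a permutation.

A \emph{reduction at $a$} is an element $t\in M_I$ such that, for some sample $x$
of $a$ on $I$, the element $xt$ is $H$-narrow, $\mathscr R$-related to $x$, and
of smaller type. By Lemma \ref{transfer}(ii), the element $at$ is then
$H$-narrow and $\mathscr R$-related to $a$. Its type changes by the same vector
as that of $x$, padded with zeros, and so decreases. By regularity there is
$t'\in M_I$ with $xtt'=x$, and hence $att'=a$.

\begin{proposition}\label{reductions}
There is an integer $E(H)$ such that, if the type of $a\in M_X$ is not least
among the $H$-narrow elements of its $\mathscr R$-class, then there is a
reduction at $a$ with $|I|\leq E(H)$.
\end{proposition}

\pf Consider all such elements, for all $X$ and all orderings of the
transversals. Compare their types by Higman's embedding order on
$(m_1,\ldots,m_r)$ and the product order on $(k_1,\ldots,k_H)$. This is a
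well-quasi-order, so each such $a$ lies above one of finitely many such elements
$x$. We may relabel $x$ as a sample of $a$, respecting the order of the
transversals. The $\mathscr R$-class of $x$ contains an $H$-narrow element $xt$
of smaller type, and $t$ is the required reduction. \epf

Henceforth all reductions are assumed to have $|I|\leq E(H)$.

\subsection{Large dead blocks}\label{sect:dead}

If $C$ is a dead block of $b$ and $j\notin C$, then $b\ve_{C\cup\{j\}}$ is
obtained from $b$ by uniting $C$ with the block of $j$. The chain need not
contain $\ve_{C\cup\{j\}}$, so we look for a substitute. An \emph{absorber} is
an element $h\in M_J$, with a point $j$ in a live block, such that for every
non-empty finite set $C$ disjoint from $J$ there is $\alpha\in M_{J\cup C}$ with
$ho_C\alpha=ho_C\ve_{C\cup\{j\}}$. It follows that
\begin{equation}\label{absorb}
b\alpha=b\ve_{C\cup\{j\}}\qquad\text{for all partitions } b\leL ho_C.
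\end{equation}

We call the chain \emph{tame} if either its dead blocks have bounded size, or
there is an integer $L$ such that every element $a$ with a block of size at
least $L$ has an \emph{anchor}. An anchor is a family $F$ of dead blocks of $a$
which, after relabelling, is the family of all dead blocks of an absorber with
$|J|\leq L$. We also write $F$ for the union of the family, so $|F|<L$.

\begin{proposition}\label{tame}
The chain and its reflection are tame in each of the following cases:
\begin{itemize}
\item[\emph{(i)}] the upper and lower dead blocks have bounded size;
\item[\emph{(ii)}] $\mathscr F_n\subseteq M_n$ for all $n$;
\item[\emph{(iii)}] the chain is finitely generated.
\end{itemize}
\end{proposition}

\pf The hypotheses are invariant under reflection, and (i) is trivial. In case
(ii), the identity of $M_{\{j\}}$ is an absorber, so the empty family is an
anchor for every element.

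In case (iii), suppose that the $d$-local elements generate. We may assume that
some $\gamma\in M_G$ has a dead block. Put $g=|G|$. We claim that any $h\in M_J$
with a live block $A$ of more than $g$ points is an absorber.

Relabel so that $G\subseteq A$, choose $j\in A\setminus G$, and let $Z$ be the
union of the dead blocks of $\gamma$. Then $h\gamma$ is obtained from $h$ by
detaching these dead blocks from $A$. So $h\gamma\gR h$, and there is
$\gamma'\in M_J$ with $h\gamma\gamma'=h=h\gamma\ve_{Z\cup\{j\}}$. Hence
$b\gamma'=b\ve_{Z\cup\{j\}}$ whenever $b\leL h\gamma$.

Since $\gamma$ has rank less than $g$, there is $i_0\in G$ such that every
transversal of $\gamma$ has an upper point other than $i_0$. Let $b$ be $ho_C$,
or be obtained from it by moving some points of $C$ to the block of $j$. Let $i$
lie in the remaining dead part $C_0$ of $C$. In $b\,(i_0\ i)\,\gamma$, the dead
blocks of $\gamma$ have been detached from the block of $j$, and $i$ has moved
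to that block. The set $C_0\setminus\{i\}$ has either moved there too or remains
dead, and nothing else has changed. This element is $\leL h\gamma$, so
multiplication by $\gamma'$ returns $Z$ to the block of $j$. Repeating these
steps moves all of $C$, and proves the claim.

Now let $a=t_1\cdots t_m$, with each $t_i$ being $d$-local, and suppose that $a$
has a block of more than $gd$ points. Let $t_ib$ be the shortest suffix with
such a block, where $b=t_{i+1}\cdots t_m$. Left multiplication by $t_i$ unites
at most $d$ live blocks of $b$, and preserves its dead blocks. So $b$ is
$gd$-narrow and has a live block of more than $g$ points. By Lemma
\ref{samples}, $b$ has a sample $h$ on at most $W(gd,g+1)$ points with a live
block of more than $g$ points. Then $h$ is an absorber. Its dead blocks are dead
blocks of $b$, and hence of $a$. We may take $L=W(gd,g+1)+gd+1$. \epf

In the next two lemmas the chain is tame and its dead blocks are unbounded. Fix
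$L$, and let $\kappa$ be the size of some dead block of some element of the
chain. If $h$ is an absorber and $x$ is an element of the chain with support
disjoint from $J$, then (\ref{absorb}) lets us unite any chosen dead blocks of
$xh$ coming from $x$ with the block of $j$, without leaving the chain. We call
this \emph{absorbing} those blocks. In particular, the chain has arbitrarily
large live blocks.

\begin{lemma}\label{joins}
There is an integer $L_1>L+\kappa$ with the following property. Let $F$ be an
anchor and $Y$ a set of $L_1$ points outside $F$. Call a partition $b$
\emph{ready} if the members of $F$ are dead blocks of $b$ and $Y$ lies in one
block of $b$.
\begin{itemize}
\item[\emph{(i)}] If $C$ is a set of $\kappa$ points outside $F\cup Y$, there is
$\alpha\in M_{F\cup Y\cup C}$ such that $b\alpha=b\ve_{C\cup Y}$ for every ready
$b$ having $C$ as a dead block.
\item[\emph{(ii)}] There are $\beta,\beta'\in M_{F\cup Y}$ and a set
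$C\subseteq Y$ of size $\kappa$ such that, for every ready $b$, the element
$b\beta$ is obtained from $b$ by detaching $C$ as a dead block, and
$b\beta\beta'=b$.
\end{itemize}
\end{lemma}

\pf Let $h$ be an absorber belonging to $F$. For (i), place its live points in
$Y$ and use (\ref{absorb}).

For (ii), fix an element $x$ with a dead block $C$ of size $\kappa$. Absorb the
other dead blocks of $x$ in $xh$ to obtain $y_0$, and then absorb $C$ to obtain
$y_1=y_0\beta'=y_0\ve_{C\cup\{j\}}$. As $y_0\gR y_1$, we have $y_0=y_1\beta$ for
some $\beta$ with the same support. The size of this support is bounded, so for
large $L_1$ we can place all live points of $y_1$ in $Y$. A ready $b$ is then of
the form $cy_1$. Hence $b\beta=cy_0$ has $C$ as a dead block, and
$b\beta\ve_{C\cup\{j\}}=b=b\beta\beta'$. \epf

We call $\alpha$ a \emph{join} of $C$ to $Y$, and $\beta$ a \emph{cut}.

\begin{lemma}\label{special}
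Fix $k$ and $H_1\geq L$. The following holds for every sufficiently large
$L_2>H_1$. Call a block \emph{large} if it has at least $L_2$ points. Call an
idempotent $y$ \emph{special for $a$} if $ay=a$, $y$ is $H_1$-narrow, and each
live block of $y$ with more than one point lies in a large block of $a$.

If $a\in M_X$ has a large block, $K\subseteq X$ and $|K|\leq k$, then there is a
special $y\in M_I$, with $K\subseteq I$ and $|I|\leq L_2$, such that
\begin{itemize}
\item[\emph{(i)}] each dead block of $a$ that meets $K$ and has size at most
$H_1$ is a dead block of $y$, and
\item[\emph{(ii)}] points of $K$ in the same large block of $a$ lie in the same
block of $y$.
\end{itemize}
\end{lemma}

\pf Fix an element with a live block of at least $k$ points. For each size up to
$H_1$ that occurs as the size of a dead block, fix an element with such a block.
Let $F$ be an anchor of $a$, with absorber $h$. On disjoint supports, take $h$,
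a copy of the first element for each large block of $a$ meeting $K$, and a copy
of a suitable element for each dead block in (i) that is not in $F$. Multiply
them together, and absorb all dead blocks except those of $h$ and the
designated ones. The support of the result has size bounded in terms of $k$ and
$H_1$.

Place the remaining dead blocks on the corresponding dead blocks of $a$. Place
the live block designated for a large block $B$ inside $B$, covering $K\cap B$.
Place all other live blocks on unused points of a large block. There is room if
$L_2$ is large enough. Add vertical strings at the uncovered points of $K$, and
pass to an $\mathscr L$-related idempotent. \epf

\begin{proposition}\label{generation}
If the chain and its reflection are tame, then the chain is finitely generated.
\end{proposition}

\pf Either dead blocks are bounded, or any dead block of size at least $L_1$ can
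be cut. So there is a constant $H$ such that every element can be made
$H$-narrow by right multiplications that are local, preserve its
$\mathscr R$-class, and can be undone by local elements. The dual statement also
holds. Here ``local'' refers to a bound independent of $X$.

By the dual statement, it suffices to express an element $a$ whose upper dead
blocks have size at most $H$. By the dual of Proposition \ref{identities}, there
is a product $p$ of local elements with $p\gR a$. Make both $p$ and $a$
$H$-narrow, and then apply reductions until both have least type. The results
differ by a permutation. Undoing the steps applied to $a$ expresses it as a
product of local elements. \epf

\section{A Presentation of $M_n$}

Let $w\geq2$ be an integer, to be chosen later independently of $n$, and let
$n>w$. Let $N$ be the monoid with generators $s_1,\ldots,s_{n-1}$ and $[a]$, for
$a\in M_w$, and with relations
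\begin{align}
\tag{R1} &s_i^2=(s_is_{i+1})^3=(s_is_j)^2=1 &&\text{for } |i-j|>1,\\
\tag{R2} &[a][b]=[ab],\quad [1]=1,\quad [s_i]=s_i &&\text{for } a,b\in M_w,\ i<w,\\
\tag{R3} &[a]s_i=s_i[a] &&\text{for } a\in M_k,\ k\leq w,\ k<i<n.
\end{align}
These relations hold in $M_n$, so there is a homomorphism $\Phi:N\to M_n$. We
write $\bar u=u\Phi$ and call this the \emph{value} of $u$. By Moore's theorem
we may identify the submonoid $\langle s_1,\ldots,s_{n-1}\rangle$ of $N$ with
$\Sy_n$. We aim to show that $\Phi$ is injective when $w$ is large.

\begin{lemma}\label{local}
For $I\subseteq\{1,\ldots,n\}$ with $|I|\leq w$, there are homomorphisms
$M_I\to N$ which preserve values, fix permutations, and are compatible with
inclusions of supports and with conjugation by $\Sy_n$.
\end{lemma}

\pf Put $k=|I|$, choose $\sigma\in\Sy_n$ with $I\sigma=\{1,\ldots,k\}$, and send
$a$ to $\sigma[\sigma^{-1}a\sigma]\sigma^{-1}$. Two choices of $\sigma$ differ
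by an element of $\Sy_k$ and a permutation fixing $1,\ldots,k$. By (R2) and (R3)
they give the same map. For $I\subseteq J$, one $\sigma$ can be used for both
sets. The other assertions follow from the definition. \epf

Thus \emph{every equation in $M_I$ with $|I|\leq w$ holds in $N$}. If $2k\leq w$,
then a $k$-local element has the same image for all supports of size at most
$k$, and we denote this image by the same symbol. A \emph{$k$-word} is a product
in $N$ of $k$-local elements. The phrase ``for large $w$'' always refers to a
bound independent of $n$.

\subsection{Narrow paths}

Call $v\in N$ \emph{$H$-good} if $\bar v$ is $H$-narrow and $ve=v$ for every
idempotent sample $e$ of $\bar v$ on at most $D(H)$ points. The identity is
$H$-good, since its only idempotent samples are identities. We say that
$vt_1\cdots t_m$ is reached from $v$ by an \emph{$(H,k)$-path} if each $t_i$ is
$k$-local and each $vt_1\cdots t_i$ has an $H$-narrow value.

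\begin{lemma}\label{good}
Fix $H$ and $k$. For large $w$, every $H$-good $v$ has these properties.
\begin{itemize}
\item[\emph{(i)}] $vx=v$ for every idempotent sample $x$ of $\bar v$ on at most
$w$ points.
\item[\emph{(ii)}] If $t,t'\in M_K$, $|K|\leq k$ and $\bar vt=\bar vt'$, then
$vt=vt'$.
\item[\emph{(iii)}] Every element reached from $v$ by an $(H,k)$-path is
$H$-good.
\end{itemize}
\end{lemma}

\pf For (i), apply Proposition \ref{identities} to $x$, within its own support.
It gives a product $f\gL x$ of idempotent samples of $\bar v$, each fixing $v$.
Since $fx=f$, we have $vx=vfx=vf=v$. For (ii), take an idempotent sample $x$ on
a set containing $K$, by Lemma \ref{samples}. Then $xt=xt'$ by Lemma
\ref{transfer}(i), so $vt=vxt=vxt'=vt'$. For (iii), it is enough to consider one
step $t$. If $e$ is an idempotent sample of $\bar vt$ on at most $D(H)$ points,
then $\bar vte=\bar vt$. So $vte=vt$, by (ii) with $k+D(H)$ in place of $k$.
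\epf

\begin{proposition}\label{unique}
Fix $H$ and $k$, and let $w$ be large. Suppose that $v_1$ and $v_2$ are reached
by $(H,k)$-paths from the same $H$-good element $v_0$. If
$\bar v_1=\bar v_2\gR\bar v_0$, then $v_1=v_2$.
\end{proposition}

\pf We may assume that $k\geq E(H)+2H+2$. All values along the two paths lie in
the $\mathscr R$-class of $\bar v_0$, and we order its transversals once and for
all. Let $v$ be $H$-good, with value in this class. Define $B(v)$ to be the union
of the sets $vr\Sy_n$, where $r$ runs over the maximal sequences of reductions
starting at $\bar v$. A conjugate of a reduction is a reduction, so
$B(v\sigma)=B(v)$ for $\sigma\in\Sy_n$.

Let $t_1,t_2$ be $k$-local, with each $\bar vt_i$ being $H$-narrow and
$\mathscr R$-related to $\bar v$. We claim that there are sequences $r_i$ of
reductions, starting at $\bar vt_i$, and a permutation $\sigma$ such that
\begin{equation}\label{confluence}
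vt_1r_1=vt_2r_2\sigma .
\end{equation}
Let $K$ be the union of supports of $t_1$ and $t_2$. Take an idempotent sample
$x$ of $\bar v$ on a set $I$ that contains $K$, and also a point outside $K$
from each block meeting both $K$ and its complement. Lemma \ref{samples} bounds
$|I|$. By Lemma \ref{transfer}, $xt_i$ is a sample of $\bar vt_i$ and is
$\mathscr R$-related to $x$. Reduce $xt_1$ and $xt_2$ to least type inside
$M_I$. This gives an equation $xt_1r_1=xt_2r_2\sigma$ in $M_I$. By Lemma
\ref{transfer}(ii), $r_i$ is also a sequence of reductions starting at
$\bar vt_i$. Since $vx=v$, the claim follows.

We next show, by induction on the type of $\bar v$, that $B(v)$ is a single
orbit of $\Sy_n$. This is clear if there is no reduction at $\bar v$. If $t_1$
and $t_2$ are reductions, then $B(vt_1)$ and $B(vt_2)$ are single orbits by
induction, and they coincide by (\ref{confluence}). This completes the
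induction. Taking $t_2=1$ in (\ref{confluence}) now shows that $B$ is constant
along our two paths. Hence $B(v_1)=B(v_2)$.

Choose one maximal sequence $r$ of reductions at $\bar v_1=\bar v_2$. Then
$v_1r=v_2r\sigma$ for a permutation $\sigma$, which must fix the common value
$\bar v_2r$. So $\sigma$ is a product of transpositions within blocks and
interchanges of two dead blocks of equal size. Each of these is $k$-local and
fixes that value. By Lemma \ref{good}, $v_1r=v_2r$. Finally, each reduction can
be undone by an element with the same support. Undoing the terms of $r$ in turn,
again using Lemma \ref{good}, gives $v_1=v_2$. \epf

\subsection{Removing large dead blocks}\label{sect:remove}

Suppose for the moment that the chain is tame and has unbounded dead blocks. Fix
$d\geq L+L_1+\kappa$, so that joins and cuts are $d$-local. Put
\[
H_1=L+d\qquad\text{and}\qquad D=D(H_1).
\]
Choose $L_2\geq L_1+d$ as in Lemma \ref{special}, with $k=3d+D$. The words
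``large'' and ``special'' for blocks and idempotents now have the meaning given
there. Call $u\in N$ \emph{firm} if $ue=u$ for every $D$-local idempotent $e$
that is special for $\bar u$.

\begin{lemma}\label{firm}
Let $w$ be large, and let $u$ be firm, with value $a$. Suppose that $B$ is a
large block of $a$.
\begin{itemize}
\item[\emph{(i)}] If $\beta$ is a cut in $B$, using an anchor of $a$, then
$u\beta\beta'=u$.
\end{itemize}
Suppose further that $\alpha$ joins a dead block $C$ of $a$ to $Y\subseteq B$,
using an anchor of $a$ that does not contain $C$.
\begin{itemize}
\item[\emph{(ii)}] The element $u\alpha$ is firm.
\item[\emph{(iii)}] If $\alpha_2$ is another such join, of a different dead
block $C_2$ to a large block of $a$, and neither anchor contains $C$ or $C_2$,
then $u\alpha\alpha_2=u\alpha_2\alpha$.
\item[\emph{(iv)}] Let $t\in M_T$, with $|T|\leq d$ and $T\cap C=\emptyset$. If
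$\alpha'$ joins $C$ to $Y'\subseteq B\setminus T$, using an anchor of $at$ that
does not contain $C$, then $u\alpha t=ut\alpha'$.
\end{itemize}
In particular, taking $t=1$, the element $u\alpha$ depends only on $u$, $C$ and
$B$.
\end{lemma}

\pf In each part we let $K$ be the union of the supports of the local elements
involved, and take $y$ from Lemma \ref{special}. The idempotent samples of $y$
are special for $a$. So Proposition \ref{identities} gives $uy=u$, just as in
Lemma \ref{good}(i). It therefore suffices to verify each equation with $y$ in
place of $u$. By its construction, $y$ is ready for all the joins and cuts that
use anchors of $a$, and has the blocks to be joined as dead blocks. Parts (i)
and (iii) now follow from Lemma \ref{joins}, since the elements $\ve_Z$ commute.

For (ii), let $e$ be $D$-local and special for $a\alpha$, and include its
support in $K$. The dead blocks of $e$ are dead blocks of $a$ other than $C$, of
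size at most $H_1$. They are therefore dead blocks of $y\alpha=y\ve_{C\cup Y}$.
Each non-singleton live block of $e$ lies in $B\cup C$ or in another large block
of $a$, and hence in a block of $y\alpha$. Thus $y\alpha e=y\alpha$.

For (iv), let $Z$ be a member of the anchor of $at$. The blocks of $a$ in the
component of $Z$ in the graph of $at$ are dead and are contained in $Z\cup T$.
They meet $K$ and have size at most $L+d$, so they are dead blocks of $y$. Hence
$Z$ is a dead block of $yt$. So $yt$ is ready for $\alpha'$, and has $C$ as a
dead block. Since $Y$ and $Y'$ lie in one block of $y$, and $C\cup Y'$ misses
$T$, we have
\[
y\alpha t=y\ve_{C\cup Y}t=y\ve_{C\cup Y'}t=yt\ve_{C\cup Y'}=yt\alpha'. \tag*{$\Box$}
\]

\begin{proposition}\label{remove}
Suppose that the chain is tame. For every sufficiently large $d$ there are
integers $H\leq H'$ such that the following hold for large $w$.
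\begin{itemize}
\item[\emph{(i)}] For each $d$-word $p$ there is an $H'$-good $p_0$, with
$\bar p_0\gR\bar p$, such that if $q$ is a $d$-word and $pq$ has an $H$-narrow
value, then $pq$ is reached from $p_0$ by an $(H',d)$-path.
\item[\emph{(ii)}] For each $a\in M_n$ there are $d$-words $z,z'$ such that
$a\bar z$ is $H$-narrow, $a\bar z\gR a$, and $uzz'=u$ for every $d$-word $u$
with value $a$.
\end{itemize}
\end{proposition}

\pf If the dead blocks are bounded, take $H=H'$ to be a bound, $p_0=p$ and
$z=z'=1$, and use Lemma \ref{good}. Otherwise, keep the notation above and put
\[
H=L_2+\kappa\qquad\text{and}\qquad H'=d(H+2d\kappa)+d .
\]
An \emph{expansion} of $u\in N$ is a factorization
\[
u=v\alpha_1\cdots\alpha_m
\]
of the following kind. The element $v$ is $H'$-good and has an $H$-narrow value.
There are distinct dead blocks $C_1,\ldots,C_m$ of $\bar v$, and $\alpha_i$
joins $C_i$ to a large block of the value of $v\alpha_1\cdots\alpha_{i-1}$,
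using an anchor of that value which contains none of $C_1,\ldots,C_m$. Note that
$\bar v\gR\bar u$.

By Lemma \ref{good}(ii), $v$ is firm. By Lemma \ref{firm}, so are all the
elements $v\alpha_1\cdots\alpha_i$. Joins create no new large blocks. If $m>0$,
then $\bar u$ has an anchor, and its members are dead blocks of $\bar v$ other
than the $C_i$. So Lemma \ref{firm} allows us to use this anchor throughout, to
choose each target set inside a large block of $\bar v$, and to perform the
joins in any order.

We claim that if $u$ has such an expansion and $t\in M_T$ with $|T|\leq d$, then
$ut$ has an expansion whose first factor is reached from $v$ by an
$(H',d)$-path. There are three steps.

First we reorder the joins. We begin with those for which $C_i$ meets $T$. Next,
for each large block of $\bar v$ meeting $T$, we take $d$ further joins into
that block, or all that remain if there are fewer. Let $v_1$ be the product of
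$v$ and these joins. Each block has received at most $2d$ joins, so $\bar v_1$
is $(H+2d\kappa)$-narrow and $\bar v_1t$ is $H'$-narrow. For every remaining
join, $C_i$ misses $T$, and the target block in $\bar v_1$ has at least $L_2$
points outside $T$.

Secondly, suppose that some joins remain. Then $\bar ut$ has a large block, and
so an anchor $F'$. The remaining joins affect only the $C_i$ and large blocks.
Hence the members of $F'$ are already dead blocks, different from the $C_i$,
when $t$ is applied after any number of these joins. By Lemma \ref{firm}(iv) we
can move $t$ to the left past all of them, starting with the last. Thus $ut$ is
the product of $v_1t$ and joins into large blocks, all using $F'$. If no joins
remain, then simply $ut=v_1t$.

Thirdly, $v_1t$ is $H'$-good by Lemma \ref{good}(iii). Suppose that its value
has a dead block of size greater than $H$. Using an anchor of $\bar ut$, take a
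cut $\beta$ in this block. What is left of the block is still large, so there is
a join $\alpha$ that puts the detached part back. By Lemma \ref{good}(ii) we
have $v_1t=(v_1t\beta)\alpha$, and $v_1t\beta$ is $H'$-good. Repeat this with
$v_1t\beta$ until the first factor has an $H$-narrow value. The result is the
required expansion, and the claim is proved.

Starting from the identity, the claim gives an expansion of every $d$-word. Let
$p_0$ be the first factor in an expansion of $p$. Then $pq$ has an expansion
$v\alpha_1\cdots\alpha_m$ with $v$ reached from $p_0$ by an $(H',d)$-path. If
the value of $pq$ is $H$-narrow, then so is that of each
$v\alpha_1\cdots\alpha_i$, because a dead target block only grows. This proves
(i).

For (ii), choose cuts $\beta_1,\ldots,\beta_m$, each applied to a dead block of
size greater than $H$, so that $a\beta_1\cdots\beta_m$ is $H$-narrow. Put
$z=\beta_1\cdots\beta_m$ and $z'=\beta_m'\cdots\beta_1'$. Every $d$-word has an
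expansion, and so is firm. Hence $uzz'=u$, by $m$ applications of Lemma
\ref{firm}(i). \epf

\subsection{Conclusion}

We can now prove the main result.

\begin{thm}\label{main}
A regular chain is finitely presented if and only if it is finitely generated.
Both properties hold if the upper and lower dead blocks have bounded size, or if
$\mathscr F_n\subseteq M_n$ for all $n$. When they hold, there is an integer $w$
such that \emph{(R1)--(R3)} present $M_n$ for all $n>w$.
\end{thm}

\pf A finitely presented chain is finitely generated. By Proposition \ref{tame},
it remains to prove the last assertion when the chain and its reflection are
tame. This suffices, because (R2) and the relations (R3) with $i\leq w$ form a
finite set independent of $n$.

By Proposition \ref{generation}, choose $d\geq2$ such that every $M_X$ is
generated by its $d$-local elements, and such that the dual of Proposition
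\ref{remove} applies. For $w\geq2d$, the map $\Phi$ is surjective, and every
element of $N$ is a $d$-word by (R2). We take $w$ large enough for the finitely
many applications of earlier results below.

Let $u_1,u_2\in N$ have the same value $a$. By the dual of Proposition
\ref{remove}(ii), there are $d$-words $z,z'$, depending only on $a$, such that
$u_i=z'zu_i$ and the upper dead blocks of $\bar za$ have size at most the
constant $H$ of that proposition. It suffices to prove $zu_1=zu_2$, so we may
assume that $a$ itself has this property. By the duals of Proposition
\ref{remove}(i) and Lemma \ref{good}(iii), both $u_i$ are then $H'$-good in the
dual sense. The dual of Proposition \ref{identities} now gives a word $p$, whose
factors have supports of bounded size, such that
\[
\bar p\gR a\qquad\text{and}\qquad pu_i=u_i\quad(i=1,2).
\]

Choose a constant $d'\geq d$, large enough for Proposition \ref{remove}, such
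that $p$ is a $d'$-word. Apply that proposition with $d'$ in place of $d$. Part
(ii) gives $d'$-words $z_1,z_1'$ with $u_iz_1z_1'=u_i$. By part (i), both
elements $u_iz_1=p(u_iz_1)$ are reached by narrow paths from the same good
element $p_0$. Their common value satisfies
$a\bar z_1\gR a\gR\bar p\gR\bar p_0$. So $u_1z_1=u_2z_1$ by Proposition
\ref{unique}, and therefore $u_1=u_2$. \epf

A submonoid of $\Pa_n$ closed under reflection is regular, and block bijections
have no dead blocks. This gives the first two assertions below.

\begin{corollary}
The following chains are finitely presented:
\begin{itemize}
\item[\emph{(i)}] the chain generated by the symmetric groups and any finite set
of partitions closed under reflection;
\item[\emph{(ii)}] every chain of inverse monoids with
$\Sy_n\subseteq M_n\subseteq\mathscr I_n^*$.
\end{itemize}
There are only countably many chains as in \emph{(ii)}, and they satisfy the
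ascending chain condition under inclusion.
\end{corollary}

\pf Only the last sentence needs proof. A finitely generated chain is determined
by finitely many of its terms, which gives countability. The union of an
ascending sequence of chains as in (ii) is another such chain. It is finitely
generated, and so equals a member of the sequence. \epf

\begin{corollary}
Let $(M_n)$ be a finitely generated regular chain.
\begin{itemize}
\item[\emph{(i)}] The monoids $M_n$ have presentations with a number of
generators and relations bounded independently of $n$.
\item[\emph{(ii)}] Let $\delta$ be a non-zero element of a field. For $n>w$, the
span of $M_n$ in the partition algebra with parameter $\delta$ is presented by
\emph{(R1)--(R3)}, with $[a][b]=[ab]$ replaced by $[a][b]=\delta^l[ab]$, where
$l$ is the number of components deleted in forming $ab$.
\end{itemize}
\end{corollary}

\pf For $n\geq5$, the group $\Sy_n$ has a presentation with $3$ generators and
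$7$ relations \cite[Theorem C]{GKKL}. Three relations specifying the orders of
the generators turn it into a monoid presentation. Use this in place of (R1).
For each $k\leq w$ and $a\in M_k$, the relations (R3) may be replaced by
commutation with two generators of the symmetric group on $\{k+1,\ldots,n\}$.
This proves (i).

The relations in (ii) hold in the algebra. By Theorem \ref{main}, they make any
two words with the same value proportional. So the algebra they present has
dimension at most $|M_n|$, and (ii) follows. \epf

We finish by showing that the hypotheses of Theorem \ref{main} are needed.

\begin{proposition}
There is a regular chain that is not finitely generated. There is also a
finitely generated chain, with $M_n\subseteq\mathscr I_n^*$, that is not
finitely presented.
\end{proposition}

\pf For the first, let $M_n$ be generated by $\Sy_n$ and the elements
$o_{\{1,\ldots,k\}}$ with $k\leq n$. It is closed under reflection. Every
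non-unit has a dead block, and dead blocks survive left multiplication. So a
non-unit product of $d$-local elements has a dead block of size at most $d$.
This excludes $o_{\{1,\ldots,k\}}$ when $k>d$.

For the second, let $x_{r,s}\in\mathscr I_{13}^*$ map $\{1,\ldots,r\}$ to
$\{1,\ldots,s\}$ and $\{r+1,\ldots,13\}$ to $\{s+1,\ldots,13\}$. Put $M_n=\Sy_n$
for $n<15$. For $n\geq15$, let $M_n$ be generated by $\Sy_n$ and
\[
x_{3,r},\qquad y_r=x_{r,r}\ve_{\{14,15\}},\qquad x_{r,6}\qquad(r=4,5).
\]
Take $n=13+2k$ and $a=x_{3,6}\ve_{\{14,15\}}\cdots\ve_{\{n-1,n\}}$. For either
value of $r$, we can write $a$ as a product of $x_{3,r}$, then $k$ conjugates of
$y_r$, and then $x_{r,6}$.

Consider any word for $a$ in these generators. The upper blocks of each prefix
refine those of $a$, which have sizes $3,10,2,\ldots,2$. So the first non-unit
letter is $x_{3,4}$ or $x_{3,5}$. From then on, each prefix has two transversals
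whose lower blocks contain $13$ points in all, and its other lower blocks have
at most two points. Call the size of the smaller of these two blocks the
\emph{state}. The refinement condition forces the two big upper blocks of each
later non-unit letter to coincide with these lower blocks. Hence the prefixes
are first units, then have state $r$ for a single $r\in\{4,5\}$, and finally
have state $6$. No non-unit letter can follow state $6$, so the prefixes of
state $6$ have the rank of $a$, namely $n-k-11$.

Suppose that the chain were finitely presented, with parameter $d$, and take
$k>d$. Each word for $a$ in the generators of the presentation can be expanded
into a word as above. Multiplication by a letter, or by one side of a relation,
lowers rank by at most $d+1$. So two words for $a$ that differ by one
application of a relation have prefixes with a common value of state $4$ or $5$.
They therefore have the same $r$. The two factorizations of $a$ are then
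inequivalent, a contradiction. \epf

We remark that Higman's lemma is the only non-constructive step in the proof of
Theorem \ref{main}. It would be interesting to bound $w$ in terms of the
supports of a generating set.

\end{document}
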